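\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Optimal Scale-Invariant Bound\\ on the Gluon Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gluon asymmetry $\Delta G/G$ is tied to orbital angular momentum by the $J_z=1/2$ sum rule, and its shape has been studied mainly through models and fits. We determine the lower bounds that leading-order evolution preserves for arbitrary input. A gluon with a fraction $z$ of the momentum of its ancestor keeps at least a fraction $r(z)=z(2-z)/(2-2z+z^2)$ of its polarization, at every scale. This replaces the positivity bound $-1$ by the best possible one. It gives all scale-invariant lower bounds on the asymmetry, and the exact ranges of $\Delta G$ and $L_z$ allowed by any band of inputs.
\end{abstract}

\section{Status of the Gluon Polarization}

Quark helicities supply about $30\%$ of the proton spin \cite{dis}. The remainder is shared by gluon helicity and orbital motion according to the sum rule \cite{jm}
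\begin{equation}
J_z=\tfrac12=\tfrac12\langle\Delta\Sigma\rangle+\langle\Delta G\rangle+L_z ,
\label{sum}
\end{equation}
where brackets denote integrals over $x$. Global fits attribute about $0.2$ to gluons with $x>0.05$ at $Q^2=10$ GeV$^2$ \cite{fits}. A recent lattice calculation gives $\langle\Delta G\rangle=0.231(17)(44)$ at the same scale \cite{lattice}. Fits with negative $\Delta G$ have also been found \cite{jam} and later disfavored \cite{negative}.

Theoretical work on the shape of $\Delta G$ has often used the asymmetry $A=\Delta G/G$. Close and Sivers \cite{cs} observed that a gluon radiated by a quark inherits part of its polarization. For one emission the inherited fraction is
\begin{equation}
r(z)\equiv\frac{\Delta P_{Gq}(z)}{P_{Gq}(z)}=\frac{1-(1-z)^2}{1+(1-z)^2}.
\label{r}
\end{equation}
Color coherence suggests $A\propto x$ at small $x$ and a low scale \cite{bbs}. Ramsey, Binder and Sivers \cite{rbs}, continuing \cite{ramsey}, built the asymmetry around a scale-invariant reference form. Most of their eight models gave $A\approx x$, and the three closest to the data gave $0.24\lesssim L_z\lesssim0.35$. A larger sample and more data widened this to $0.03\le L_z\le0.46$ \cite{brs}. Such ranges depend on the shapes that were tried.

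Less is known for arbitrary input. Let $E_{ij}$ and $\Delta E_{ij}$ be the unpolarized and polarized singlet evolution kernels from $Q_0^2$ to $Q^2\ge Q_0^2$, so that
\begin{equation}
G=E_{Gq}\otimes\Sigma_0+E_{GG}\otimes G_0,\qquad
\Delta G=\Delta E_{Gq}\otimes\Delta\Sigma_0+\Delta E_{GG}\otimes\Delta G_0 .
\label{evol}
\end{equation}
The strongest general bound known to us is $-E_{ij}\le\Delta E_{ij}\le E_{ij}$ at leading order (LO), which expresses the preservation of positivity \cite{blt,dk,rainaldi}. It leaves even the sign of $\Delta E_{Gj}$ open. The difficulty is that $\Delta P_{qG}$ is negative for $z<1/2$, so a cascade through a sea quark can reverse the helicity.

We prove that at LO, for $n_f\le6$ and across flavor thresholds,
\begin{equation}
r(z)\,E_{Gj}(z)\le\Delta E_{Gj}(z)\le E_{Gj}(z),\qquad j=q,G,
\label{main}
\end{equation}
and
\begin{equation}
\Delta E_{qj}(z)+\tfrac95\,\Delta E_{Gj}(z)\ge0,\qquad j=q,G,
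\label{spin}
\end{equation}
for all $z$ and all $Q^2\ge Q_0^2$. Thus the one-emission formula of Close and Sivers is a lower bound for the complete cascade. Section 2 derives these inequalities, and Section 3 applies them to $A$ and $L_z$.

\section{Bounding the Gluon Asymmetry}

Write $u=1-z$ and $s=-\ln z$. A dot denotes the derivative with respect to
$\tau=\int_{Q_0^2}^{Q^2}(\alpha_s/2\pi)\,d\ln Q'^2$. The LO splitting functions are \cite{ap}
\begin{gather}
P_{qq}=\Delta P_{qq}=\tfrac43\left[2/u_+-1-z\right]+2\delta(u),\nonumber\\
P_{Gq}=\tfrac43(1+u^2)/z,\qquad \Delta P_{Gq}=\tfrac43(1-u^2)/z,\nonumber\\
P_{qG}=n_f(z^2+u^2),\qquad \Delta P_{qG}=n_f(1-2u),\label{kernels}\\
P_{GG}=6\left[1/u_++1/z-2+zu\right]+\left(\tfrac{11}2-\tfrac13n_f\right)\delta(u),\nonumber\\
\Delta P_{GG}=6\left[1/u_++1-2z\right]+\left(\tfrac{11}2-\tfrac13n_f\right)\delta(u).\nonumber
\end{gather}
The number $n_f$ may increase at thresholds, where the distributions are continuous. The Mellin convolution $\otimes$ is commutative, and a product written without it is pointwise. Inequalities between evolution kernels are inequalities between measures on $(0,1]$.

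We first record two properties of $r$:
\begin{equation}
z\le r(z)\le1,\qquad r(yz)\le r(y)\,r(z).
\label{sub}
\end{equation}
The first follows from (\ref{r}) and $r-z=z^2u/(1+u^2)$. For the second, put $v=1-y$. Then $r(y)r(z)=(1-\xi)/(1+\xi)$ with $\xi=(u^2+v^2)/(1+u^2v^2)$, and $\xi\le(1-yz)^2$ because
\[
(1-yz)^2(1+u^2v^2)-u^2-v^2=uvyz\,[2-uv(2-yz)]\ge0 .
\]
It follows that any two nonnegative kernels obey
\begin{equation}
r\,(K_1\otimes K_2)\le(rK_1)\otimes(rK_2).
\label{conv}
\end{equation}

Call a matrix $K$ of kernels \emph{positive} if its off-diagonal entries are nonnegative measures and its diagonal entries are nonnegative for $z<1$. The diagonal may contain $1/u_+$ and any multiple of $\delta(u)$. Let $E[K]$ be the evolution matrix of $\dot f=K\otimes f$. We use two facts about positive $K$:
\begin{itemize}
\item[(P1)] $E[K]\ge0$.
\item[(P2)] If the entries of $\bar K-rK$ are nonnegative functions, then $rE[K]\le E[\bar K]$.
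\end{itemize}
The first is the usual positivity argument \cite{blt,dk}, and the same reasoning gives the second. Remove the interval $0<u<\epsilon$ from the diagonal entries, and replace each plus prescription by its term $\ln\epsilon\,\delta(u)$. After a large multiple $\Lambda\delta(u)$ is added to the diagonal, all entries are nonnegative. The evolution matrix is then $e^{-\Lambda\tau}$ times a series of convolutions of nonnegative kernels. This gives (P1), and applying (\ref{conv}) to each term gives (P2). As $\epsilon\to0$, the Mellin moments with $N\ge2$ converge for every kernel used below. Both statements survive the limit by the continuity theorem for Laplace transforms \cite{feller}.

In the helicity basis the kernels $(P\pm\Delta P)/2$ form a positive matrix, so (P1) gives the known upper bound in (\ref{main}). For the lower bound, define
\begin{equation}
D_G=6u(1+z^2),\qquad D_q=\tfrac43u .
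\end{equation}
Three of the four splitting functions satisfy $\Delta P\ge rP$. We have $\Delta P_{Gq}=rP_{Gq}$ and
\begin{equation}
\Delta P_{GG}-rP_{GG}=D_G+\frac{6zu^4}{1+u^2}\ge D_G,\qquad
P_{qq}-rP_{qq}=\frac{2(1+z^2)}{1+u^2}D_q\ge D_q .
\label{surplus}
\end{equation}
The fourth does not, and we must show that the surpluses $D_G$ and $D_q$ compensate for it.

Begin with a gluon ancestor, $G_0=\Delta G_0=\delta(u)$ and $\Sigma_0=\Delta\Sigma_0=0$. Put $\nu=4n_f/3\le8$. The quark distributions can be written as
\begin{equation}
\Sigma=\tfrac34(z^2+u^2)\otimes\phi,\qquad
\Delta\Sigma=\tfrac34(1-2u)\otimes\Delta\phi ,
\label{phi}
\end{equation}
where $\phi$ and $\Delta\phi$ vanish initially and
\begin{align}
\dot G&=P_{GG}\otimes G+T\otimes\phi, &
\dot\phi&=P_{qq}\otimes\phi+\nu G,\label{unpol}\\
\Delta\dot G&=\Delta P_{GG}\otimes\Delta G+\Delta T\otimes\Delta\phi, &
\Delta\dot\phi&=P_{qq}\otimes\Delta\phi+\nu\Delta G.\label{pol}
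\end{align}
The kernels $T=P_{Gq}\otimes\frac34(z^2+u^2)$ and $\Delta T=\Delta P_{Gq}\otimes\frac34(1-2u)$ describe the sequence $G\to q\to G$. Explicitly,
\begin{equation}
\Delta T=u(1-2\eta),\qquad T=\Delta T+\frac{4u^3}{3z},\qquad
\eta\equiv\frac{(1+z)s}{u}-2 .
\label{T}
\end{equation}

Since $\Delta T<0$ at small $z$, (P1) does not apply to (\ref{pol}). We look for other variables in which it does apply, a familiar strategy for monotone systems \cite{smith}. Set $m=\frac5{12}u^2$ and
\begin{gather}
R=\Delta T+m\otimes(\Delta P_{GG}-P_{qq})-\nu\,m\otimes m,\label{R}\\
M=\Delta T+D_G\otimes m,\qquad h=\min\left(D_G\otimes m,\ \tfrac25M\right).\label{M}
\end{gather}
For $0<z<1$ these functions satisfy three constraints, verified at the end of this section:
\begin{itemize}
\item[(a)] $\nu m\le\Delta P_{GG}-D_G$ and $\nu m\le\frac52D_q$;
\item[(b)] $R\ge0$;
\item[(c)] $M\ge0$ and $rT\le M+h$.
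\end{itemize}

Introduce a comparison system with the same initial values as (\ref{unpol}):
\begin{equation}
\dot{\bar G}=(\Delta P_{GG}-D_G)\otimes\bar G+(M+h)\otimes\bar\phi,\qquad
\dot{\bar\phi}=(P_{qq}-D_q)\otimes\bar\phi+\nu\bar G .
\label{bar}
\end{equation}
By (\ref{surplus}), (c) and (P2), we have $rG\le\bar G$. To show that $\bar G\le\Delta G$, define
\begin{equation}
X=\bar G-m\otimes\bar\phi,\quad W=\Delta G-\bar G,\quad
U=\Delta T\otimes\Delta\phi-M\otimes\bar\phi+\nu\,m\otimes W .
\end{equation}
Between thresholds, substitution of (\ref{pol}) and (\ref{bar}) gives the closed system
\begin{align}
\dot{\bar\phi}&=(P_{qq}-D_q+\nu m)\otimes\bar\phi+\nu X,\nonumber\\
\dot X&=(\Delta P_{GG}-D_G-\nu m)\otimes X+(R+h+D_q\otimes m)\otimes\bar\phi,\nonumber\\
\dot W&=(\Delta P_{GG}-\nu m)\otimes W+U+D_G\otimes X+(D_G\otimes m-h)\otimes\bar\phi,\nonumber\\
\dot U&=(P_{qq}+\nu m)\otimes U+\nu R\otimes W+(D_q\otimes M-\nu\,m\otimes h)\otimes\bar\phi .
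\label{cone}
\end{align}
In the last line the terms in $\bar G$ cancel because $M-\Delta T=D_G\otimes m$.

The matrix in (\ref{cone}) is positive. Its diagonal entries are nonnegative by (\ref{surplus}) and (a). Its off-diagonal entries are nonnegative by (b), by $0\le h\le D_G\otimes m$, and by
\[
\nu\,m\otimes h\le\tfrac52D_q\otimes\tfrac25M=D_q\otimes M .
\]
Initially $X=\delta(u)$ and $\bar\phi=W=U=0$. At a threshold only $U$ changes, and it gains a positive multiple of $m\otimes W$. By (P1), all four variables therefore stay nonnegative. In particular $\Delta G\ge\bar G\ge rG$, which is (\ref{main}) for $j=G$.

For (\ref{spin}), put $Y=\Delta G-m\otimes\Delta\phi$. Equation (\ref{pol}) becomes
\begin{equation}
\dot Y=(\Delta P_{GG}-\nu m)\otimes Y+R\otimes\Delta\phi,\qquad
\Delta\dot\phi=(P_{qq}+\nu m)\otimes\Delta\phi+\nu Y .
\label{Y}
\end{equation}
This system is also positive, so $Y\ge0$ and $\Delta\phi\ge0$. With (\ref{phi}),
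\[
\Delta\Sigma+\tfrac95\Delta G=\tfrac95Y+\tfrac34z^2\otimes\Delta\phi\ge0 ,
\]
which is (\ref{spin}) for $j=G$.

Now take a quark ancestor. The original quark line evolves with the nonsinglet kernel $V(\tau)=E[P_{qq}]\ge0$ in both the polarized and unpolarized cases, and it acts as a source of gluons. Hence
\begin{equation}
\Delta E_{iq}(\tau)=\delta_{iq}V(\tau)+\int_0^\tau d\sigma\,
\Delta E_{iG}(\tau,\sigma)\otimes V(\sigma)\otimes\Delta P_{Gq},
\label{duhamel}
\end{equation}
where $\Delta E_{iG}(\tau,\sigma)$ evolves from $\sigma$ to $\tau$. The same formula holds with every $\Delta$ removed. Equation (\ref{spin}) for $j=q$ follows from the case $j=G$. For $i=G$, each of the three factors in the integrand is at least $r$ times its unpolarized counterpart, so (\ref{conv}) gives (\ref{main}) for $j=q$.

It remains to verify the constraints. For (a), note that $\nu m\le\frac{10}3u^2$, while $\frac52D_q=\frac{10}3u$ and
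\[
\Delta P_{GG}-D_G=6\,(z/u+2u^2-u^3)\ge6u^2 .
\]

For (b), we insert into (\ref{R}) the difference
\[
\Delta P_{GG}-P_{qq}=\frac{10}{3u_+}+\frac{22-32z}3+\Bigl(\frac72-\frac{n_f}3\Bigr)\delta(u)
\]
and the elementary convolutions
\begin{align*}
u^2\otimes(1/u_+)&=u^2\left(\ln u+s-\tfrac32\right), & u^2\otimes1&=s-u-\tfrac12u^2,\\
u^2\otimes z&=u(1+z)-2zs, & u^2\otimes u^2&=(1+4z+z^2)s-3u(1+z).
\end{align*}
At fixed $m$, the function $R$ decreases as $n_f$ grows, so it suffices to take $n_f=6$. Then
\begin{align}
\frac Ru&=\frac{25}{18}u\ln u+\frac{(26u-7)s}{18u}+\frac{25}{18}-\frac{65}{24}u\nonumber\\
&=1+\frac{25}{18}u\ln u-\frac{35}{24}u+\sum_{k\ge3}\frac{19k+7}{18k(k-1)}\,u^{k-1}.
\label{R6}
\end{align}
Section 3 also uses the choice $n_f=10$, $m=\frac3{10}u^2$, for which
\begin{align}
\frac Ru&=u\ln u-\frac{z(13-u)s}{5u}+\frac{18}5-\frac{59}{20}u\nonumber\\
&=1+u\ln u-\frac{29}{20}u+\sum_{k\ge3}\frac{2(6k-13)}{5k(k-1)(k-2)}\,u^{k-1}.
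\label{R10}
\end{align}
In both cases the series shows that $F(u)=R/u$ has $F''\ge1$ on $(0,1)$. Therefore $F(u)\ge F(u_0)-\frac12F'(u_0)^2$ for any $u_0$ in this interval. The values in Table 1 make the right side positive.

\begin{table}[htbp]
\caption{Values of $F=R/u$ that establish $R>0$}
\begin{center}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $n_f=6$, $u_0=\frac12$ & $n_f=10$, $u_0=\frac58$\\
\hline
$F(u_0)$ & $\frac{5-4\ln2}{144}>0.015$ &
$\frac58\ln\frac58-\frac{297}{200}\ln\frac83+\frac{281}{160}>0.005$\\
\hline
$|F'(u_0)|$ & $\frac{1+12\ln2}{72}<0.13$ &
$\left|\ln\frac58+\frac{807}{125}\ln\frac83-\frac{591}{100}\right|<0.05$\\
\hline
\end{tabular}
\end{center}
\end{table}

For (c), direct integration with $m=\frac5{12}u^2$ gives
\begin{equation}
D_G\otimes m=u\left[\tfrac52(2-u)\eta-\tfrac56u^2\right],\qquad
M=u\left[1-\tfrac56u^2+\left(3-\tfrac52u\right)\eta\right].
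\label{Dm}
\end{equation}
Let $w=u/(2-u)$, so that $s=2\,\mathrm{artanh}\,w$. Since $(2k+1)/(2k+3)\ge3/5$ for $k\ge1$,
\begin{equation}
\eta=2\sum_{k\ge1}\frac{w^{2k}}{2k+1}\ge\frac{2w^2/3}{1-3w^2/5}=\frac{5u^2}{3p},
\qquad p\equiv10-10u+u^2 .
\label{eta}
\end{equation}
In particular $M>0$. From (\ref{T}),
\[
\frac{1+u^2}u\,rT=(1-u^2)(1-2\eta)+\tfrac43u^2(1+u).
\]
We treat the two arguments of the minimum in (\ref{M}) in turn. In each case the coefficient of $\eta$ is positive, so (\ref{eta}) can be used. First,
\begin{align}
\frac{1+u^2}u\,(M+D_G\otimes m-rT)
&=(10-5u+6u^2-5u^3)\,\eta-\frac{u^2}3(3+4u+5u^2)\nonumber\\
&\ge\frac{u^2}{3p}\left[(20-35u+17u^2)+u^3(21-5u)\right].
\end{align}
This is positive because the quadratic has negative discriminant. Second,
\begin{align}
\frac{30(1+u^2)}u\left(\tfrac75M-rT\right)
&=3(62-35u+22u^2-35u^3)\,\eta\nonumber\\
&\qquad+12-3u^2-40u^3-35u^4\nonumber\\
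&\ge\frac{4u^2+z\left[120+u^2(288-257u-100u^2+35u^3)\right]}{p}.
\end{align}
This is positive because the last cubic is at least $-69$ on $[0,1]$. Constraint (c) follows, and the proof of (\ref{main}) and (\ref{spin}) is complete.

\section{Results and Conclusions}

\emph{The lower bound is optimal.} As $\tau\to0$ we have $E_{Gq}/\tau\to P_{Gq}$ and $\Delta E_{Gq}/\tau\to rP_{Gq}$. Hence $r$ cannot be replaced in (\ref{main}) by a continuous function that exceeds it anywhere.

Even the sign of $\Delta E_{Gj}$ depends on the particle content of QCD. \emph{The kernels $\Delta E_{Gq}$ and $\Delta E_{GG}$ are both nonnegative at all scales if and only if $n_f\le10$.} For $n_f\le10$, use (\ref{Y}) with $m=\frac3{10}u^2$. Then $R\ge0$ by (\ref{R10}) and Table 1, and $\nu m\le4u^2\le\Delta P_{GG}$. Thus $\Delta E_{GG}=Y+m\otimes\Delta\phi\ge0$, and (\ref{duhamel}) gives $\Delta E_{Gq}\ge0$. For fixed $n_f\ge11$, consider the Mellin moments of the polarized kernels, which exist for $N>0$. Their limit as $N\to0$, familiar from small-$x$ studies \cite{bfr}, is
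\[
N\,\Delta P(N)\to\begin{pmatrix}4/3&-n_f\\ 8/3&12\end{pmatrix}.
\]
The discriminant $\frac{32}3(\frac{32}3-n_f)$ is negative. At small $N$ the eigenvalues of $\Delta P(N)$ are therefore $\gamma\pm i\omega$, with $\omega\to\infty$ as $N\to0$. The moment
$\Delta E_{Gq}(N)=\Delta P_{Gq}(N)\,e^{\gamma\tau}\sin(\omega\tau)/\omega$
then takes negative values for every $\tau>0$, which is impossible for a nonnegative kernel.

We return to $n_f\le6$, with continuous inputs obeying $|\Delta\Sigma_0|\le\Sigma_0$ and $|\Delta G_0|\le G_0$. Let $a(x)$ be continuous on $(0,1]$ with $|a|\le1$. Call it a \emph{scale-invariant lower bound} if, for every such input,
\begin{equation}
\Delta\Sigma_0\ge a\Sigma_0,\quad\Delta G_0\ge aG_0
\quad\Longrightarrow\quad \Delta G\ge aG\ \ \text{for all }Q^2\ge Q_0^2 .
\label{floor}
\end{equation}
\emph{The function $a$ is a scale-invariant lower bound if and only if}
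\begin{equation}
a(zy)\le r(z)\,a(y)\qquad\text{for all }0<y,z\le1 .
\label{class}
\end{equation}

For necessity, take $G_0=0$ and $\Delta\Sigma_0=a\Sigma_0$. At first order in $\tau$, (\ref{floor}) requires
\[
\int_x^1\frac{dy}y\,P_{Gq}(x/y)\left[r(x/y)\,a(y)-a(x)\right]\Sigma_0(y)\ge0 .
\]
Concentrating $\Sigma_0$ near one value of $y$ and using continuity gives (\ref{class}).

For sufficiency, iterate (\ref{class}) to obtain $a(zy)\le r(z^{1/k})^k\,a(y)$. Since $r=1-O(u^2)$, the limit $k\to\infty$ gives $a(zy)\le a(y)$. Thus $a(zy)\le\rho\,a(y)$ for every $\rho$ between $r(z)$ and $1$, whatever the sign of $a(y)$. By (\ref{main}), $\Delta E_{Gj}\ge0$ and
\[
\Delta E_{Gj}(x/y)\,a(y)\ge a(x)\,E_{Gj}(x/y).
\]
Inserting this in (\ref{evol}) proves (\ref{floor}).

The conclusion at $x\ge x_0$ uses the hypotheses only on $[x_0,1]$. Also, by (\ref{duhamel}), the quark input enters only through $\Delta P_{Gq}\otimes\Delta\Sigma_0$ and $P_{Gq}\otimes\Sigma_0$, and the remaining factors obey the bounds in (\ref{main}). The quark hypothesis can therefore be weakened to
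\begin{equation}
\Delta P_{Gq}\otimes\Delta\Sigma_0\ge a\,(P_{Gq}\otimes\Sigma_0),
\label{weak}
\end{equation}
which allows some negative sea polarization even when $a\ge0$. Together with (\ref{sub}), the criterion has these consequences:
\begin{itemize}
\item For $0\le c\le1$, the function $c\,r(x)$ is a scale-invariant lower bound. It is the largest one with $a(1)=c$, as is seen by setting $y=1$ in (\ref{class}).
\item For $0<c\le1$, the power $cx^\alpha$ is such a bound exactly when $\alpha\ge1$, since $r(z)\ge z$ and $r(z)/z\to1$ as $z\to0$. The linear shape of \cite{bbs,rbs} is the borderline case.
\item The function $a=0$ is such a bound. A negative $\Delta G(x,Q^2)$ thus requires that $\Delta G$ or $\Delta P_{Gq}\otimes\Delta\Sigma$ be negative somewhere in $[x,1]$ at every lower scale.
\end{itemize}

We now apply the sum rule. Define the parton spin density and the remainder
\begin{equation}
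S=\tfrac12\Delta\Sigma+\Delta G,\qquad
L_z(x_0,Q^2)=\tfrac12-\int_{x_0}^1dx\,S(x,Q^2).
\end{equation}
For $x_0>0$ the remainder includes the helicity of partons below $x_0$. It tends to the $L_z$ of (\ref{sum}) as $x_0\to0$, when the first moments exist. Since $S=\frac12(\Delta\Sigma+\frac95\Delta G)+\frac1{10}\Delta G$, equations (\ref{main}) and (\ref{spin}) show that both $\Delta G$ and $S$ are obtained from the polarized inputs through nonnegative kernels.

Suppose the inputs are known only to lie in bands on $[x_0,1]$,
\[
\Delta\Sigma_0^{\rm lo}\le\Delta\Sigma_0\le\Delta\Sigma_0^{\rm hi},\qquad
\Delta G_0^{\rm lo}\le\Delta G_0\le\Delta G_0^{\rm hi},
\]
and label by ``lo'' and ``hi'' the solutions that start from the lower and upper edges. \emph{Then, for every input in the bands, all $x\ge x_0$ and all $Q^2\ge Q_0^2$,}
\begin{equation}
\Delta G^{\rm lo}\le\Delta G\le\Delta G^{\rm hi},\qquad
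S^{\rm lo}\le S\le S^{\rm hi},\qquad
L_z^{\rm hi}\le L_z\le L_z^{\rm lo}.
\label{range}
\end{equation}
These ranges are exact, because linear interpolation between the edges attains every value in them. Two evolutions therefore replace a survey of trial shapes. If the quark input is fixed, as in \cite{rbs,brs}, and the gluon input is restricted only by positivity, the exact range is
\begin{equation}
\left|\Delta G-\Delta E_{Gq}\otimes\Delta\Sigma_0\right|\le\Delta E_{GG}\otimes G_0 .
\end{equation}
Saturated inputs such as $\Delta G_0=\pm G_0$ have long served as extreme scenarios \cite{grsv}. At LO they are the true extremes at every $x$ and $Q^2$.

The pointwise bound on $S$ also constrains the $x$ dependence of the orbital motion. When genuine twist-three terms are omitted, the orbital angular momentum density is \cite{oam}
\begin{equation}
L^{\rm WW}(x)=x\int_x^1\frac{dy}y\left[\Sigma+G+{\cal E}_q+{\cal E}_G\right](y)
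-2x\int_x^1\frac{dy}{y^2}\,S(y),
\end{equation}
where ${\cal E}_{q,G}$ are the forward limits of the proton helicity-flip generalized parton distributions. With the first integral held fixed, the same two evolutions give the exact range of $L^{\rm WW}(x,Q^2)$ for $x\ge x_0$. No extrapolation to smaller $x$ is needed.

All of these results concern LO evolution. Beyond that order the distributions depend on the factorization scheme, and so does positivity itself \cite{afr}; we make no claim there. The results also do not determine a new numerical value of $\langle\Delta G\rangle$, which requires nonperturbative input. They give the exact limits that any measured band of inputs places on $\Delta G$ and on the orbital remainder at higher scales, with no assumption about the shapes inside the band.

\end{document}
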